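\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\X}{\langle X\rangle}
\newcommand{\dG}{\mathrm{d}\Gamma}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Ground state of the Nelson model on static space-times]
{A short proof of the existence of a ground state\\
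for the Nelson model on static space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a confined particle linearly coupled to a scalar field with
variable coefficients, whose mass $m(x)$ may vanish at infinity. G\'erard,
Hiroshima, Panati and Suzuki proved that the Hamiltonian has a ground state
if $m(x)\geq a\x^{-1}$, $a>0$, and the confining potential grows at least like
$|X|^{2\delta}$ with $\delta>3/2$. We give a short self-contained proof, which
works for all $\delta>0$. It needs no HVZ theorem, no ground states of cutoff
Hamiltonians and no heat kernel bounds.
\end{abstract}
\maketitle

\section{Introduction}

A particle coupled to a massless quantum field can bind infinitely many bosons
of low energy, in which case its Hamiltonian has no ground state in Fock space.
This is the \emph{infrared problem}. For the Nelson model on Minkowski
space-time and for related models, ground states have been constructed under an
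\emph{infrared regularity} condition on the coupling, see e.g.\
\cite{AH,BFS,BD,G,Sp}.

On a static space-time the one-particle energy becomes $\omega=h^{1/2}$, where
$h$ is an elliptic operator on $\rr^3$ with a position dependent mass $m(x)$.
Infrared regularity is then a question about the decay of $m$. G\'erard,
Hiroshima, Panati and Suzuki showed that a ground state exists if
$m(x)\geq a\x^{-1}$ \cite[Thm.~4.1]{GHPS1}, and that this rate is sharp
\cite{GHPS2}. The purpose of this paper is to give an elementary proof of their
existence theorem, which is restated, with a weaker confinement hypothesis, as
Thm.~\ref{main}.

As in \cite{GHPS1}, there are two things to prove: that infrared regularity
implies the existence of a ground state, and that the lower bound on $m$
implies infrared regularity. We simplify both.

\subsection{The existence problem}
The proof in \cite{GHPS1} follows \cite{G,BD}. Ground states of infrared cutoff
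Hamiltonians are first obtained from an HVZ theorem. This relies on the Fock
space partition of unity of \cite{DG}, and on commutator estimates between $\x$
and functions of $h$. The cutoff is then removed with the pull-through and
double pull-through formulas.

For other models several alternatives are known. Hiroshima and Matte \cite{HM}
replace the HVZ theorem by hypercontractivity and positivity. Compactness of
the family of cutoff ground states can be deduced from regularity in the boson
momentum \cite{GLL,HHS}. One can also bound the overlap with the vacuum by a
Feynman-Kac formula \cite{Sp}, see \cite{FH} for a short argument of this kind
for the spin-boson model. The work closest to ours is that of Dam and M{\o}ller
\cite{DM1} on spin-boson type models. They prove an HVZ theorem for an abstract
$\omega$, and simplify the last step of \cite{G} under much weaker assumptions
on the dispersion relation.

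Our observation is that ground states of the approximating Hamiltonians are not
needed. We add a mass $\mu$ to the bosons and take \emph{any} unit vector whose
spectral support lies within $\mu^2$ of the bottom of the spectrum. Such a
vector satisfies the pull-through formula up to an error $O(\mu^{1/2})$. This
one formula bounds the number of bosons, and shows that they essentially occupy
a fixed finite dimensional subspace of the one-particle space.

The artificial mass, the pull-through formula and the passage to a non-zero
weak limit are classical, see \cite{AH,BFS,G,GLL}. A pull-through formula for
vectors other than eigenvectors is used for instance in \cite{DM2}. The
projection $P$ in Subsect.~\ref{ss.limit} is a finite rank version of the
compact localization operator of \cite{G}.

\subsection{The infrared bound}
If $\rho_X$ is the charge density of the particle at position $X$, infrared
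regularity amounts to a bound on $\|\omega^{-3/2}\rho_X\|$. In \cite{GHPS1} this
comes from weighted Gaussian bounds on the kernel of $\e^{-th}$, which extend a
result of Zhang \cite{Zh} and rest on a theorem of Milman and Semenov \cite{MS}.

We keep one idea from that proof: a small power of $\x$ is a supersolution when
the potential is at least $a^2\x^{-2}$. Used as a test function in the resolvent
equation, it gives an $L^1$ bound. Stampacchia's truncation \cite{St} gives a
weak $L^3$ bound, and the $L^2$ bound lying between the two is all we need. The
resulting estimate grows more slowly than any power of $\X$, instead of like
$\X^{3/2+\epsilon}$. This is why the condition $\delta>3/2$ disappears.

Besides standard Fock space calculus, we use only the spectral theorem, the
Kato-Rellich theorem, Rellich's compactness theorem and the Sobolev inequality
\begin{equation}\label{sob}
\|w\|_6\leq C\|\nabla w\|_2,\quad w\in H^1(\rr^3).
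\end{equation}

\subsection{Notation}
We write $\x=(1+x^2)^{1/2}$, $\|\cdot\|_p$ for the norm of $L^p(\rr^3)$ and
$|S|$ for the Lebesgue measure of $S$. Hilbert spaces are separable, and tensor
factors $\one$ are often omitted.

The bosonic Fock space over $\ch$ is
$\Gamma_{\rm s}(\ch)=\bigoplus_{n\geq0}\otimes^n_{\rm s}\ch$. The symbols
$a^*(g)$, $a(g)$, $\dG(\cdot)$ have their usual meaning, $N=\dG(\one)$ and
$\phi(g)=2^{-1/2}(a^*(g)+a(g))$. If $\omega\geq 0$ is selfadjoint and injective,
one has the standard estimate (see e.g.\ \cite[Sect.~2]{DM1})
\begin{equation}\label{field}
\|\phi(g)\psi\|\leq 2\big(\|g\|+\|\omega^{-1/2}g\|\big)\,
\|(\dG(\omega)+1)^{1/2}\psi\|.
\end{equation}

Let $\cK$ be a Hilbert space and $\cH=\cK\otimes\Gamma_{\rm s}(\ch)$. Using the
inclusion $\otimes_{\rm s}^{n+1}\ch\subset(\otimes_{\rm s}^n\ch)\otimes\ch$, we
define
\[
\cA:\Dom N^{1/2}\to\cH\otimes\ch,\qquad
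(\cA\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}.
\]
If $\ch$ is an $L^2$ space, $\cA\psi$ is the familiar function
$k\mapsto a(k)\psi$. For $\psi,\chi\in\Dom N$, $g\in\ch$ and an orthogonal
projection $q$ on $\ch$, the definition gives
\begin{equation}\label{A}
(\cA\psi|\chi\otimes g)=(\psi|a^*(g)\chi),\qquad
\|(\one_\cH\otimes q)\cA\psi\|^2=(\psi|\dG(q)\psi).
\end{equation}
On $\cH\otimes\ch$, operators on $\ch$ always act on the last factor.

An operator $v\in B(\cK,\cK\otimes\ch)$, tensored with the identity of
$\Gamma_{\rm s}(\ch)$, defines an element of $B(\cH,\cH\otimes\ch)$ of the same
norm, still denoted by $v$. On vectors with finitely many bosons we set
$a(v)=v^*\cA$, $a^*(v)=\cA^*v$ and $\phi(v)=2^{-1/2}(a^*(v)+a(v))$. For such a
vector $\chi$, the canonical commutation relations read
\begin{equation}\label{ccr}
[\phi(v),a^*(g)]\chi=2^{-1/2}v^*(\chi\otimes g).
\end{equation}

\section{The Nelson Hamiltonian with variable coefficients}\label{s.model}

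This section recalls the model of \cite[Sect.~3]{GHPS1}. Its derivation from a
static Lorentzian metric can be found in \cite[Sect.~2]{GHPS1}. All
coefficients are real, the coefficient matrices are symmetric, and $C_0,C_1$
are positive constants.

\subsection{Electron Hamiltonian}
On $\cK=L^2(\rr^3,\dd X)$, let $K$ be the closure of
\[
-\sum_{j,k}\p_{X_j}A^{jk}(X)\p_{X_k}+W(X),
\]
which is assumed essentially selfadjoint and bounded below. The hypotheses are:
\begin{align*}
&(E1)\quad C_0\one\leq[A^{jk}(X)]\leq C_1\one,\\
&(E2)\quad W(X)\geq C_0\X^{2\delta}-C_1,\ \text{ where }\delta>0.
\end{align*}
After adding a constant to $W$ we have $K\geq0$. By (E1) and (E2),
\[
\|\nabla u\|^2+\|\X^\delta u\|^2\leq C\|(K+1)^{1/2}u\|^2,
\]
so by Rellich's theorem
\begin{equation}\label{rellich}
\X^{\alpha}(K+1)^{-1/2}\ \text{ is compact for }0\leq\alpha<\delta.
\end{equation}

\subsection{Field Hamiltonian}
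On $\ch=L^2(\rr^3,\dd x)$, let
\[
h=c(x)^{-1}\Lambda\,c(x)^{-1}+m^2(x),\qquad
\Lambda=-\sum_{j,k}\p_ja^{jk}(x)\p_k,
\]
where
\[
(B1)\quad
\begin{array}{l}
C_0\one\leq[a^{jk}(x)]\leq C_1\one,\qquad C_0\leq c(x)\leq C_1,\\[1mm]
\nabla a^{jk}\in O(\x^{-1}),\qquad
\nabla c,\ \nabla^2c,\ m,\ \nabla m\in O(1).
\end{array}
\]
Then $h\geq0$ is selfadjoint on $H^2(\rr^3)$. The one-particle energy is
$\omega=h^{1/2}$, with domain $H^1(\rr^3)$, and the field Hamiltonian is
$\dG(\omega)$.

\begin{lemma}\label{l.omega}
The operator $\omega$ is injective. If $f\in L^2\cap L^{6/5}$, then
$f\in\Dom\omega^{-1}$ and $\|\omega^{-1}f\|_2\leq C\|f\|_{6/5}$.
\end{lemma}

\begin{proof}
For $w\in\Dom\omega$ we have $C_0\|\nabla(c^{-1}w)\|_2^2\leq\|\omega w\|_2^2$,
so $\|w\|_6\leq C\|\omega w\|_2$ by \eqref{sob}. Hence $\omega$ is injective and
$|(f|\omega^{-1}g)|\leq C\|f\|_{6/5}\|g\|_2$ for $g\in\Dom\omega^{-1}$. The
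claim follows because $\omega^{-1}$ is selfadjoint.
\end{proof}

\subsection{Nelson Hamiltonian}\label{ss.nelson}
Fix a Schwartz function $\rho\geq0$ on $\rr^3$ and put $\rho_X(x)=\rho(x-X)$. By
Lemma~\ref{l.omega}, $\|\omega^{-1}\rho_X\|$ is bounded in $X$, and so is
$\|\omega^{-1/2}\rho_X\|^2\leq\|\rho\|\,\|\omega^{-1}\rho_X\|$. Therefore
\[
(vu)(X)=u(X)\,\omega^{-1/2}\rho_X
\]
defines a bounded operator from $\cK$ to $\cK\otimes\ch=L^2(\rr^3;\ch)$. The
\emph{Nelson Hamiltonian} on $\cH=\cK\otimes\Gamma_{\rm s}(\ch)$ is
\begin{equation}\label{H}
H=H_0+\phi(v),\qquad H_0=K+\dG(\omega).
\end{equation}
At fixed $X$ the interaction $\phi(v)$ is the field operator
$\phi(\omega^{-1/2}\rho_X)$. Squaring \eqref{field} and integrating over $X$, we
get
\begin{equation}\label{rel}
\|\phi(v)\psi\|\leq C\|(H_0+1)^{1/2}\psi\|,\quad\psi\in\cD,
\end{equation}
where $\cD$ is the space of vectors in $\Dom H_0$ with finitely many bosons.
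Thus $\phi(v)$ extends to $\Dom H_0^{1/2}$, and by the Kato-Rellich theorem $H$
is selfadjoint on $\Dom H_0$ and bounded below.

\section{Existence of a ground state}

We now state the main theorem. It follows from an abstract result, proved in
Subsects.~\ref{ss.abstract}--\ref{ss.limit}, and from an elliptic estimate,
proved in Appendix~\ref{app}.

\begin{theorem}\label{main}
Let (E1), (B1) hold, and let (E2) hold with some $\delta>0$. If
\begin{equation}\label{mass}
m(x)\geq a\x^{-1}\ \text{ with }a>0,
\end{equation}
then the bottom of the spectrum of $H$ is an eigenvalue.
\end{theorem}

\begin{remark}
The case $\delta>3/2$ is \cite[Thm.~4.1]{GHPS1}. Both (E2) and \eqref{mass} can
be relaxed a little further, see Remarks~\ref{r.log} and~\ref{r.infty}.
\end{remark}

\subsection{Abstract Pauli-Fierz Hamiltonians}\label{ss.abstract}
Until the end of Subsect.~\ref{ss.limit}, $K\geq0$ and $\omega\geq0$ are
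arbitrary selfadjoint operators on Hilbert spaces $\cK$ and $\ch$, with
$\Ker\omega=\{0\}$. We take $v\in B(\cK,\cK\otimes\ch)$ satisfying \eqref{rel},
define $H$ by \eqref{H} and set $E=\inf\sigma(H)$.

\begin{theorem}\label{abstract}
Suppose that $(K+1)^{-1/2}$ is compact and that
\[
b:=\omega^{-1}v(K+1)^{-1/2}:\ \cK\to\cK\otimes\ch
\]
is everywhere defined and compact. Then $E$ is an eigenvalue of $H$.
\end{theorem}

\subsection{Approximate ground states of massive Hamiltonians}
For $0<\mu\leq1$ let
\[
H_\mu=H+\mu N,\qquad E_\mu=\inf\sigma(H_\mu),\qquad L_\mu=H_\mu-E_\mu\geq0.
\]
Below, constants do not depend on $\mu$. By \eqref{rel} and the Kato-Rellich
theorem, $H_\mu$ is selfadjoint on $\Dom H_0\cap\Dom N$, and $\cD$ is a core for
$H_\mu$ and for $H$. For all unit vectors $\chi\in\cD$ we have
$E\leq E_\mu\leq(\chi|H\chi)+\mu(\chi|N\chi)$. Hence
\[
\eta_\mu:=E_\mu-E+\mu^2\ \text{ is bounded and tends to $0$ as }\mu\to0.
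\]
The spectral subspace $\cH_\mu=\Ran\one_{[0,\mu^2]}(L_\mu)$ is non-zero, because
$0\in\sigma(L_\mu)$. Its elements satisfy
\begin{equation}\label{energy}
\|(H-E)^{1/2}\psi\|^2+\mu\|\cA\psi\|^2=(\psi|(H_\mu-E)\psi)
\leq\eta_\mu\|\psi\|^2,\quad\psi\in\cH_\mu.
\end{equation}
We choose any unit vector $\psi_\mu\in\cH_\mu$. Since \eqref{rel} implies
$K\leq H_0\leq2H+C$, we obtain from \eqref{energy} that
\begin{equation}\label{Kbound}
\|(K+1)^{1/2}\psi_\mu\|\leq C.
\end{equation}
On $\cH\otimes\ch$ we introduce the selfadjoint operators
\[
M_\mu=(L_\mu+\mu)\otimes\one+\one\otimes\omega,\qquad
T_\mu=(\one\otimes\omega)M_\mu^{-1}.
\]
The two terms of $M_\mu$ commute, so $M_\mu\geq\mu$ and $0\leq T_\mu\leq\one$.

\begin{proposition}[Approximate pull-through formula]\label{pull}
One has
\[
\big\|\cA\psi_\mu+2^{-1/2}\,T_\mu b\,(K+1)^{1/2}\psi_\mu\big\|\leq C\mu^{1/2}.
\]
\end{proposition}

\begin{proof}
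Let $\chi\in\cD$ and $g\in\Dom\omega$. Then $a^*(g)\chi\in\cD$, and by
\eqref{ccr}
\[
L_\mu a^*(g)\chi=a^*(g)L_\mu\chi+a^*\big((\omega+\mu)g\big)\chi
+2^{-1/2}v^*(\chi\otimes g).
\]
Take the scalar product with $\psi_\mu$. Both $\psi_\mu$ and $L_\mu\psi_\mu$ lie
in $\cH_\mu\subset\Dom N$, so \eqref{A} gives
\[
(\cA L_\mu\psi_\mu|\chi\otimes g)=(\cA\psi_\mu|M_\mu(\chi\otimes g))
+2^{-1/2}(v\psi_\mu|\chi\otimes g).
\]
The vectors $\chi\otimes g$ span a core for $M_\mu$, since $\cD$ is a core for
$L_\mu$. Therefore $\cA\psi_\mu\in\Dom M_\mu$ and
\[
\cA\psi_\mu+2^{-1/2}M_\mu^{-1}v\psi_\mu=M_\mu^{-1}\cA L_\mu\psi_\mu.
\]
On the left, $v\psi_\mu=\omega b(K+1)^{1/2}\psi_\mu$, whence
$M_\mu^{-1}v\psi_\mu=T_\mu b(K+1)^{1/2}\psi_\mu$. On the right we apply
\eqref{energy} to the vector $L_\mu\psi_\mu\in\cH_\mu$, whose norm is at most
$\mu^2$:
\[
\|M_\mu^{-1}\cA L_\mu\psi_\mu\|^2\leq\mu^{-2}\cdot\mu^{-1}\eta_\mu\,\mu^4
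=\eta_\mu\,\mu.\qedhere
\]
\end{proof}

\subsection{Existence of a ground state in the massless limit}\label{ss.limit}
Fix finite rank orthogonal projections $p_n$ on $\ch$ which converge strongly to
$\one$, and let $q_n=\one-p_n$.

\begin{lemma}\label{tight}
For every compact operator $b:\cK\to\cK\otimes\ch$,
\[
\lim_{n\to\infty}\ \sup_{0<\mu\leq1}\|q_nT_\mu b\|_{B(\cH,\cH\otimes\ch)}=0.
\]
\end{lemma}

\begin{proof}
A compact $b$ is a norm limit of finite sums of operators
$u\mapsto Bu\otimes g$, with $B\in B(\cK)$ and $g\in\ch$. As
$\|q_nT_\mu\|\leq1$, it is enough to treat one such operator.

Set $g_\lambda=\omega(\lambda+\omega)^{-1}g$ for $\lambda>0$, $g_0=g$ and
$g_\infty=0$. By dominated convergence and $\Ker\omega=\{0\}$, the map
$[0,\infty]\ni\lambda\mapsto g_\lambda\in\ch$ is continuous. Its range is thus
compact, so
\[
\epsilon_n:=\sup_\lambda\|q_ng_\lambda\|\to0.
\]
For fixed $\mu$, identify $\cH$ with a space $L^2(Y)$ on which $L_\mu+\mu$ is
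multiplication by a function $\ell>0$. Then $\cH\otimes\ch=L^2(Y;\ch)$, and for
$\xi\in\cH$ the vector $q_nT_\mu(\xi\otimes g)$ is the function
$y\mapsto\xi(y)\,q_ng_{\ell(y)}$. Its norm is at most $\epsilon_n\|\xi\|$. Hence
$\|q_nT_\mu b\|\leq\epsilon_n\|B\|$ for all $\mu$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{abstract}]
From \eqref{A}, \eqref{Kbound} and Prop.~\ref{pull} we get
\begin{equation}\label{two}
(\psi_\mu|(K+N)\psi_\mu)\leq C,\qquad
(\psi_\mu|\dG(q_n)\psi_\mu)\leq C\|q_nT_\mu b\|^2+C\mu.
\end{equation}
Consider the product of commuting projections
\[
P=\one_{[0,R]}(K+N)\,\one_{\{0\}}(\dG(q_n)).
\]
A vector in its range has electron energy at most $R$ and at most $R$ bosons,
all of them in $\Ran p_n$. Since $K$ has compact resolvent, $P$ has finite rank.
The spectrum of $\dG(q_n)$ consists of non-negative integers, so
\[
\one-P\leq R^{-1}(K+N)+\dG(q_n).
\]
By \eqref{two} and Lemma~\ref{tight}, we can fix $R$ and $n$ such that
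$\|P\psi_\mu\|^2\geq1/2$ for all small $\mu$.

Let $\psi$ be a weak limit of $\psi_\mu$ along a sequence $\mu\to0$. As $P$ has
finite rank, $\|P\psi\|^2\geq1/2$, so $\psi\neq0$. By \eqref{energy},
$(H-E)^{1/2}\psi_\mu\to0$. The graph of $(H-E)^{1/2}$ is weakly closed, hence
$(H-E)^{1/2}\psi=0$, that is $H\psi=E\psi$.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}
We apply Thm.~\ref{abstract}. The injectivity of $\omega$, the bound \eqref{rel}
and the compactness of $(K+1)^{-1/2}$ were obtained in Sect.~\ref{s.model}.

Since $\x\leq\sqrt2\,\X\langle x-X\rangle$, we have
$\|\x^\alpha\rho_X\|_1\leq C\X^\alpha$, uniformly for $0<\alpha\leq1$.
Thm.~\ref{IR} below therefore yields
\begin{equation}\label{growth}
\|\omega^{-3/2}\rho_X\|^2\leq C\alpha^{-1}\X^{2\alpha},\qquad
X\in\rr^3,\quad0<\alpha\leq\alpha_0.
\end{equation}
So $\omega^{-1}v\X^{-\alpha}$, which maps $u$ to
$X\mapsto u(X)\X^{-\alpha}\omega^{-3/2}\rho_X$, is bounded. If we take
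$\alpha<\delta$, then
\[
b=\big(\omega^{-1}v\X^{-\alpha}\big)\big(\X^\alpha(K+1)^{-1/2}\big)
\]
is compact by \eqref{rellich}. \qed

\begin{remark}\label{r.log}
The choice $\alpha=\alpha_0/(1+\log\X)$ in \eqref{growth} gives
$\|\omega^{-3/2}\rho_X\|^2\leq C(1+\log\X)$. Using the weight
$(1+\log\X)^{1/2}$ in place of $\X^\alpha$, one sees that (E2) can be replaced
by the condition that $W$ is bounded below and $W(X)/\log\X\to+\infty$ as
$|X|\to\infty$.
\end{remark}

\appendix
\section{An infrared bound for second order differential operators}\label{app}

This appendix contains the estimate used in \eqref{growth}. It is the only part
of the argument which involves \eqref{mass}.

\begin{theorem}\label{IR}
Let (B1) and \eqref{mass} hold. There are $0<\alpha_0\leq1$ and $C>0$ such that
every Schwartz function $f\geq0$ belongs to $\Dom\omega^{-3/2}$, with
\[
\|\omega^{-3/2}f\|_2^2\leq\|f\|_2^2+C\alpha^{-1}\|\x^\alpha f\|_1^2,\qquad
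0<\alpha\leq\alpha_0.
\]
\end{theorem}

\subsection{Bounds on the resolvent}
We derive Thm.~\ref{IR} from the next lemma.

\begin{lemma}\label{res}
Let (B1) and \eqref{mass} hold. There are $0<\alpha_0\leq1$ and $C>0$ with the
following property. Let $0<\alpha\leq\alpha_0$, $0<s\leq1$, and let $f\geq0$ be
a Schwartz function with $\|\x^\alpha f\|_1\leq1$. Then $u=c^{-1}(h+s^2)^{-1}f$
satisfies:
\begin{enumerate}
\item $u\geq0$;
\item $|\{u>t\}|\leq Ct^{-3}$ for all $t>0$;
\item $\|u\|_1\leq Cs^{\alpha-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u\in H^2(\rr^3)$ is real and solves $\Lambda u+Vu=cf$, where
\[
V=c^2(m^2+s^2)\geq\gamma\,(\x^{-2}+s^2),\qquad\gamma=C_0^2\min(a^2,1).
\]
Thus for all real $w\in H^1(\rr^3)$
\begin{equation}\label{weak}
\int\Big(\sum_{j,k}a^{jk}\,\p_jw\,\p_ku+Vwu\Big)\dd x=\int cfw\,\dd x.
\end{equation}
Each statement comes from one choice of $w$.

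(1) Take $w=\min(u,0)$. The left side of \eqref{weak} is at least
$\gamma s^2\|w\|_2^2$ and the right side is at most $0$. Hence $w=0$.

(2) Take $w=\min(u,t)$. Then $\nabla w=\one_{\{u<t\}}\nabla u$ and $Vwu\geq0$,
so \eqref{weak} gives $C_0\|\nabla w\|_2^2\leq C_1t$. By \eqref{sob},
\[
t^2\,|\{u>t\}|^{1/3}\leq\|w\|_6^2\leq Ct.
\]

(3) Take $w=\x^\alpha\e^{-\epsilon\x}$, with $0<\alpha,\epsilon\leq1$. The
function $F=\log w$ satisfies
\[
|\nabla F|\leq\alpha\x^{-1}+\epsilon,\qquad
|\p_j\p_kF|\leq C(\alpha\x^{-2}+\epsilon).
\]
Since $\nabla a^{jk}\in O(\x^{-1})$, it follows that
\[
|\Lambda w|=\Big|\sum_{j,k}\Big(a^{jk}(\p_j\p_kF+\p_jF\,\p_kF)
+(\p_ja^{jk})\,\p_kF\Big)\Big|\,w\leq C_2(\alpha\x^{-2}+\epsilon)\,w,
\]
where $C_2$ depends only on the $a^{jk}$. Put $\alpha_0=\min(1,\gamma/(2C_2))$.
For $\alpha\leq\alpha_0$ and $\epsilon\leq\alpha_0s^2$ we get
\[
\Lambda w+Vw\geq\frac\gamma2\big(\x^{\alpha-2}+s^2\x^\alpha\big)\e^{-\epsilon\x}
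\geq\frac\gamma2\,s^{2-\alpha}\,\e^{-\epsilon\x}.
\]
For the last inequality, keep the first term if $\x\leq s^{-1}$ and the second
one otherwise. Integrating by parts in \eqref{weak} and using $u\geq0$, we find
\[
\frac\gamma2\,s^{2-\alpha}\int u\,\e^{-\epsilon\x}\dd x
\leq\int u\,(\Lambda w+Vw)\,\dd x=\int cfw\,\dd x\leq C_1.
\]
Now let $\epsilon\to0$ and use monotone convergence.
\end{proof}

\subsection{Proof of Thm.~\ref{IR}}
By homogeneity we may assume $\|\x^\alpha f\|_1=1$. Let $u$ be as in
Lemma~\ref{res}. Splitting the integral below at $t=\tau$, we obtain
\[
\|u\|_2^2=2\int_0^\infty t\,|\{u>t\}|\,\dd t
\leq2\tau\|u\|_1+C\int_\tau^\infty t^{-2}\dd t
\leq C\big(\tau s^{\alpha-2}+\tau^{-1}\big).
\]
With $\tau=s^{1-\alpha/2}$ this becomes
\begin{equation}\label{L2}
\|(h+s^2)^{-1}f\|_2^2\leq Cs^{\alpha/2-1},\qquad0<s\leq1.
\end{equation}
For all $\lambda>0$ one has
\[
\lambda^{-3}\leq1+4\int_0^1(\lambda^2+s^2)^{-2}\dd s,
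\]
as is seen, for $\lambda\leq1$, by integrating only over $[0,\lambda]$. The
spectral theorem for the injective operator $\omega$ and \eqref{L2} now give
\[
\|\omega^{-3/2}f\|_2^2\leq\|f\|_2^2+4\int_0^1\|(h+s^2)^{-1}f\|_2^2\,\dd s
\leq\|f\|_2^2+C\alpha^{-1}.
\]
In particular the left side is finite, so $f\in\Dom\omega^{-3/2}$. \qed

\begin{remark}\label{r.infty}
In Thms.~\ref{IR} and~\ref{main} it suffices to assume \eqref{mass} outside a
ball $B$. Indeed, in the definition of $w$ in (3), replace $\x$ by a smooth
function $r\geq1$ which is constant on $B$ and equal to $\x$ near infinity. Then
$\Lambda w+Vw=Vw\geq0$ on $B$, and the same argument gives
$\int_{\rr^3\setminus B}u\,\dd x\leq Cs^{\alpha-2}$. Statements (1) and (2) do
not use \eqref{mass}, and they give
$\int_Bu\,\dd x\leq\int_0^\infty\min(|B|,Ct^{-3})\,\dd t\leq C$.
\end{remark}

\end{document}
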